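# Reheating temperatures in quintessential inflation: bounds for general expansion histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the energy density $\rho_\chi$ of a gravitationally produced free massless scalar, with curvature coupling $\xi$, to the energy density $\rho_g$ of the gravitons. We neither approximate the modes nor fix the potential. Over all histories whose equation of state parameter grows monotonically within $[-1,1]$ from inflation to deceleration, $\rho_\chi/\rho_g$ is bounded if and only if $\xi=0$ or $1/24\le\xi<8/3$. For $5/32\le\xi\le1/3$ our bound rules out reheating by such a field in all these histories, which closes the nearly conformal route to MeV–GeV temperatures. We also prove that $\rho_g\ge0.0667\,(a_{end}H_{end}/a)^4$. This limits the number of e-folds and forces $T_R\gtrsim10^6$ GeV for the Exponential SUSY potential whenever a thermal plasma ends kination.

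## I. Introduction

In quintessential inflation [1] one scalar field drives both accelerated epochs of the universe. The field does not oscillate after inflation. It enters a kination regime, and the particles created by the changing geometry [2, 3] may eventually overtake it and reheat the universe.

Aresté Saló and de Haro [4] tested this scenario on a list of potentials. They required between 63 and 73 e-folds. For the Exponential SUSY potential they found that the temperatures favored by supergravity, 1 MeV to 1 GeV, are reached with a massless field having $10^{-7}\lesssim|\xi-1/6|\lesssim10^{-5}$. They left open the overproduction of gravitational waves, because analytic results away from the conformal coupling existed only for toy transitions.

Figueroa and Tanin [5] later argued that gravitons spoil gravitational reheating unless there are hundreds of fields. Their argument parametrizes the radiation as a multiple of $10^{-2}H^4$ and uses an averaged equation of state. Tanin and Tenkanen [6] bounded the number of e-folds for a constant inflationary Hubble rate and a constant equation of state afterwards. Large positive couplings are known to escape the problem through an instability during kination [7, 8]. The graviton density has been computed numerically for particular potentials [9], and the produced energy is known to grow without limit as the transition sharpens [10]. To our knowledge, no comparison of $\rho_\chi$ with $\rho_g$ that is uniform in the background has been established.

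The aim of this work is to determine exactly when such a comparison holds. We use the trace identities of one-dimensional scattering [11, 12], which Ageeva and Stepanov [13] recently applied to bound the number of gravitons in a bounce between static regions. The energy is an odd moment of the spectrum and has no local trace identity. We reach it by integrating over imaginary momenta, an idea taken from the study of the KdV equation [14]. For long wavelengths we adapt the bounds of Visser and Boonserm [15] and Sonin's monotonicity argument [16].

The plan is the following. In Section II we define the class of backgrounds and bound the graviton energy from below, Eq. (14). In Section III we obtain the main result, the exact range (25) of couplings for which $\rho_\chi/\rho_g$ is bounded, together with the explicit inequalities (20) and (23). In Section IV we deduce the constraints on reheating. The Appendix revisits the small negative coupling proposed in [4].

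We set $\hbar=c=1$ and write $M_{pl}$ for the reduced Planck mass. As in [4], the produced fields are free test fields that start in the Bunch–Davies vacuum.

## II. A general background

### A. The scalar field

Let primes denote derivatives with respect to the conformal time $\tau\in\mathbb R$. Put $h=aH$, $\ell=1/h$, $dN=h\,d\tau$ and $\epsilon=-\dot H/H^2$. Then

$$\ell'=\epsilon-1,\qquad U\equiv\frac{a''}{a}=h'+h^2=\frac{1-\ell'}{\ell^2}.\tag{1}$$

We call a history *admissible* if $\epsilon$ is continuous, piecewise $C^1$ and non-decreasing, with $0\le\epsilon\le3$ and $\epsilon(-\infty)<1<\epsilon(+\infty)$. The transition may be arbitrarily sharp or arbitrarily slow.

In an admissible history $\ell$ is convex and grows linearly at both ends. Thus $h$ rises to its maximum $k_e=a_{end}H_{end}$ and then falls. Unless $k_e$ is displayed we set $k_e=1$, so that $|U|\le2$.

For an inflaton rolling towards larger $\varphi$, let $\gamma=-M_{pl}V_\varphi/V$. The field equation reads

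$$\frac{d\sqrt{2\epsilon}}{dN}=(3-\epsilon)\left(\gamma-\sqrt{2\epsilon}\right).\tag{2}$$

If $\ln V$ is concave, $\gamma$ does not decrease along the orbit. The inequality $\sqrt{2\epsilon}\le\gamma$, which the slow-roll orbit satisfies initially, is then preserved, and $\epsilon$ does not decrease. Once $V$ vanishes, $\epsilon=3$. The eight potentials in Sections III and IV of [4] are log-concave along the orbit. Neglecting the late-time cosmological constant, they all give admissible histories.

### B. Particle production

With $\lambda=1-6\xi$, the rescaled modes obey

$$\chi''+(k^2-\lambda U)\chi=0,\tag{3}$$

and each graviton polarization corresponds to $\lambda=1$. The solution that behaves as $e^{-ik\tau}$ in the past becomes $\alpha_ke^{-ik\tau}+\beta_ke^{ik\tau}$ in the future. We write $|\alpha_k|=\cosh R_k$ and $|\beta_k|=\sinh R_k$. The energy densities of the produced particles are

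$$\rho_\chi=\frac{E(\lambda)}{2\pi^2a^4},\qquad\rho_g=\frac{E(1)}{\pi^2a^4},\qquad E(\lambda)=\int_0^\infty k^3|\beta_k|^2dk.\tag{4}$$

Any pair of functions $(\Omega,p)$ with $\Omega>0$ will be called a *frame*. The variables $X=\sqrt\Omega\,\chi$ and $P=(\chi'-p\chi)/\sqrt\Omega$ satisfy

$$X'=\Big(p+\frac{\Omega'}{2\Omega}\Big)X+\Omega P,\qquad P'=\frac{\lambda U-k^2-p'-p^2}{\Omega}X-\Big(p+\frac{\Omega'}{2\Omega}\Big)P.$$

For a real solution, the growth rate of the norm $\sqrt{X^2+P^2}$ is at most the largest eigenvalue of the symmetric part of this system,

$$\vartheta=\left[\Big(p+\frac{\Omega'}{2\Omega}\Big)^2+\Big(\frac{\Omega^2+\lambda U-k^2-p'-p^2}{2\Omega}\Big)^2\right]^{1/2}.\tag{5}$$

An instantaneous change of frame is a matrix of unit determinant, whose norm we call $e^j$. In the frame $(k,0)$ the motion is asymptotically a rotation, and the largest ratio of final to initial norm is $|\alpha_k|+|\beta_k|=e^{R_k}$. Hence, for frames that tend to $(k,0)$ at both ends,

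$$R_k\le\int\vartheta\,d\tau+\sum j,\qquad 2\cosh2j=\frac{\Omega_1^2+\Omega_2^2+(p_1-p_2)^2}{\Omega_1\Omega_2}.\tag{6}$$

In particular, the frame $(\sqrt{k^2-\lambda h^2},\,0)$ has

$$\vartheta=\frac{|\lambda h'|\sqrt{k^2+(1-\lambda)h^2}}{2(k^2-\lambda h^2)}.\tag{7}$$

### C. Sum rules

Let $-\kappa_i^2$ be the negative eigenvalues of $-\partial_\tau^2+\lambda U$, and put $I_n(\lambda)=\int_0^\infty k^n\ln|\alpha_k|^2dk$. For $\kappa>0$ larger than every $\kappa_i$, the Poisson–Jensen formula and the first trace identity are

$$\ln\alpha_{i\kappa}=\sum_i\ln\frac{\kappa-\kappa_i}{\kappa+\kappa_i}+\frac\kappa\pi\int_0^\infty\frac{\ln|\alpha_k|^2}{k^2+\kappa^2}dk,\qquad\lambda\!\int U d\tau=\frac2\pi I_0-4\sum_i\kappa_i.\tag{8}$$

They are classical for rapidly decaying potentials [11]. They extend by approximation to every real integrable potential, because $(\kappa_i)\in l^1$ and $\ln|\alpha_k|\in L^1$ depend continuously on the potential in $L^1$ [12]. This covers our $\tau^{-2}$ tails.

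At $k=i\kappa$ the mode is positive. We write it as $\exp(\kappa\tau+\lambda\int_{-\infty}^\tau Y_\lambda)$, where

$$Y_\lambda'+2\kappa Y_\lambda+\lambda Y_\lambda^2=U,\qquad Y_\lambda(\pm\infty)=0.\tag{9}$$

Since $\ln\alpha_{i\kappa}=\lambda\int Y_\lambda d\tau$, integrating (9) and inserting (8) gives

$$\lambda^2\|Y_\lambda\|_2^2=\frac2\pi\int_0^\infty\frac{k^2\ln|\alpha_k|^2}{k^2+\kappa^2}dk+4\sum_i\sum_{n\ge1}\frac{\kappa_i^{2n+1}}{(2n+1)\kappa^{2n}}.\tag{10}$$

The function $y=\kappa+\lambda Y_\lambda$ starts at $\kappa$ and obeys $y'=\kappa^2+\lambda U-y^2$. If $\kappa^2\ge2|\lambda|\,\|U\|_\infty$, it cannot fall below $\kappa/\sqrt2$. Equation (9) is $Y_\lambda'+(\kappa+y)Y_\lambda=U$, so for these $\kappa$

$$\|Y_\lambda\|_q\le\frac{\|U\|_q}{1.7\,\kappa}\quad(q=2,\infty),\qquad Y_\lambda=Y_0-\lambda\,G*Y_\lambda^2,\tag{11}$$

where $G(\tau)=e^{-2\kappa\tau}\theta(\tau)$ and $Y_0=G*U$. Therefore $2\kappa Y_\lambda\to U$ in $L^2$ as $\kappa\to\infty$, and (10) yields the second trace identity

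$$\frac{\lambda^2}4\|U\|_2^2=\frac2\pi I_2(\lambda)+\frac43\sum_i\kappa_i^3.\tag{12}$$

Defining $Q_\lambda(\kappa)=\frac14\|U\|_2^2-\kappa^2\|Y_\lambda\|_2^2$, we obtain from (10) and (12)

$$\lambda^2Q_\lambda=\frac2\pi\int_0^\infty\frac{k^4\ln|\alpha_k|^2}{k^2+\kappa^2}dk-4\sum_i\sum_{n\ge2}\frac{\kappa_i^{2n+1}}{(2n+1)\kappa^{2n-2}}.\tag{13}$$

For gravitons there are no $\kappa_i$, because $-\partial_\tau^2+U=(\partial_\tau-h)^\dagger(\partial_\tau-h)$. It follows that $Q_1\ge0$, that $\int_0^\infty Q_1d\kappa=I_3(1)\le E(1)$, and that $I_2(\lambda)\le\lambda^2I_2(1)$.

### D. Gravitational waves

For $\lambda=1$, Eq. (12) is the identity used in [13]. Since $h$ goes from $0$ to $k_e$ and back,

$$I_2(1)=\frac\pi8\int(h'^2+h^4)\,d\tau\ge\frac\pi4\int h^2|h'|\,d\tau\ge\frac\pi6k_e^3.$$

To pass to the energy, fix $\mu>0$ and maximize $\mu k^2z-k^3(e^z-1)$ over $z\ge0$. The maximum is $\mu k^2\ln(\mu/k)-\mu k^2+k^3$ for $k<\mu$ and zero otherwise. Its integral over $k$ is $\mu^4/36$.

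Taking $z=\ln|\alpha_k|^2$ gives $E(1)\ge\mu I_2(1)-\mu^4/36$. The choice $\mu^3=9I_2(1)$ then gives $E(1)\ge\frac1{12}(9I_2(1))^{4/3}$. We conclude that

$$\boxed{\rho_g\ge\frac{(3\pi/2)^{4/3}}{12\pi^2}\,\frac{k_e^4}{a^4}\ge0.0667\,\frac{k_e^4}{a^4}.}\tag{14}$$

**Remark.** Admissibility was not used here. Equation (14) holds with $k_e=\max(aH)$ whenever $h$ vanishes at both ends and $h'$ and $h^2$ are bounded and integrable.

With $k_e=1$, the same inequalities give

$$E(1)\ge0.658,\qquad I_2(1)\le0.8\,E(1),\qquad\|U\|_2^2\le2.03\,E(1).\tag{15}$$

We also need a lower bound that detects the amplification of long waves in an admissible history. Let $k<1$, and let $\tau_1<\tau_2$ be the two times at which $h=k$. In the frame $(k,h)$, the combinations $u=X-P$ and $v=X+P$ obey

$$u'=(h+k)v,\qquad v'=(h-k)u.$$

Sonin's function $F=v^2+\frac{k-h}{k+h}u^2$ has $F'=\big(\frac{k-h}{k+h}\big)'u^2$. It decreases before $\tau_1$ and increases after $\tau_2$. If $n_\pm$ are the limits of $\sqrt{u^2+v^2}$ at $\pm\infty$, every real solution therefore satisfies $|v(\tau_1)|\le n_-$ and $|v(\tau_2)|\le n_+$.

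Consider the solution with $(u,v)=(1,0)$ at $\tau_1$. Let $(\tilde u,\tilde v)$ be the solution that is its rotation by a right angle in the far past. Their Wronskian gives $n_-^2=|\tilde v(\tau_1)|\le n_-$, so $n_-\le1$.

On $[\tau_1,\tau_2]$ both $u$ and $v$ are non-negative and $u'\ge(h-k)v$. Hence $v(\tau_2)\ge\sinh D_k$, where

$$D_k=\int(1-k\ell)_+\,dN,\qquad z_+=\max(z,0).$$

Thus $e^{R_k}\ge\sinh D_k$, which implies $e^{2D_k}\le4e^{2R_k}+2\le16|\beta_k|^2+10$. Using (15),

$$\int_0^1k^3e^{2D_k}dk\le16E(1)+\tfrac52\le20\,E(1).\tag{16}$$

## III. Massless particles with arbitrary coupling

In this section the history is admissible and $E(1)<\infty$. We first treat the short wavelengths for every coupling, and then the long wavelengths case by case.

### A. Short wavelengths

Put $\bar\lambda=\max(1,|\lambda|)$ and $\kappa_0=2\sqrt{\bar\lambda}$. Every $\kappa_i$ is smaller than $\kappa_0$, and (11) holds for $\kappa\ge\kappa_0$.

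We integrate (13) over $\kappa>\kappa_0$. The first term gives at least $I_3-\frac2\pi\kappa_0I_2$, because $\frac2\pi\arctan(k/\kappa_0)\ge1-\frac{2\kappa_0}{\pi k}$. The subtracted term gives at most $\frac43\kappa_0\sum\kappa_i^3$, because $\sum_{n\ge2}\frac1{(2n+1)(2n-3)}=\frac13$. By (12),

$$I_3(\lambda)\le\lambda^2\left[\frac{\kappa_0}4\|U\|_2^2+\int_{\kappa_0}^\infty Q_\lambda\,d\kappa\right].$$

From (11) we have $\|Y_\lambda+Y_0\|_\infty\le2.2/\kappa$ and $\|Y_\lambda-Y_0\|_1\le\bar\lambda\|Y_\lambda\|_2^2/(2\kappa)$. Hence $|Q_\lambda-Q_0|\le0.4\,\bar\lambda\|U\|_2^2/\kappa^2$, and the same bound holds for $|Q_1-Q_0|$. Replacing $Q_\lambda$ by $Q_1$, we find

$$I_3(\lambda)\le\lambda^2\left[I_3(1)+0.9\sqrt{\bar\lambda}\,\|U\|_2^2\right].\tag{17}$$

The ultraviolet logarithm of a sharp transition is thereby absorbed into the graviton term.

Finally, $|\beta_k|^2\le(1+\frac12|\beta_k|^2)\ln|\alpha_k|^2$. Together with (15) and (17), this gives for every $K>0$

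$$E(\lambda)\le\int_0^Kk^3|\beta_k|^2dk+\lambda^2\Big[1+1.9\sqrt{\bar\lambda}+0.4\sup_{k\ge K}k|\beta_k|^2\Big]E(1).\tag{18}$$

### B. Couplings above the conformal value

Let $b=-\lambda>0$ and $m=\frac12\sqrt{1-\lambda}$. We insert $b\,[k^2+(1+b)h^2]\le(1+b)(k^2+bh^2)$ into (7) and integrate over the rising and falling branches of $h$. The result is

$$R_k\le2m\,\operatorname{arcsinh}(\sqrt b/k).\tag{19}$$

The supremum in (18) is thus bounded independently of the history. Since $E(1)\ge0.658$, it suffices to bound the integral in (18) by a constant. We distinguish two cases.

**a) $0<b<3$.** Here $2m<2$, and (19) makes the integral converge uniformly.

For $b\le1$ we keep track of the constants. The log-convexity of $\sinh t/t$ gives $\sinh qt\le q\sinh t\cosh^{q-1}t$ for $1\le q\le2$. With $q=2m\le\sqrt2$,

$$|\beta_k|^2\le\frac{2b}{k^2}\sqrt{1+\frac b{k^2}}.$$

Take $K=\sqrt b$. The integral in (18) is at most $2.3\,b^2\le3.5\,b^2E(1)$, and the supremum is at most $2\sqrt2$. Hence $E(\lambda)\le8\lambda^2E(1)$, that is,

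$$\boxed{\rho_\chi\le4\,(1-6\xi)^2\rho_g\qquad\text{for }\ \tfrac16\le\xi\le\tfrac13.}\tag{20}$$

**b) $3\le b<15$.** Let $k<1$. Where $k\ell\ge1$ we keep the frame of (7), which contributes at most $2m\operatorname{arcsinh}\sqrt b$ to (6). Where $k\ell\le1$ we use

$$p=\frac{\ell'}{2\ell},\qquad\Omega=\frac\omega\ell,\qquad\omega^2=\max\big(|W|,\tfrac14\big),\qquad W=k^2\ell^2+b(1-\ell')-\frac{\ell'^2}4.$$

The two changes of frame cost a constant that depends only on $b$. Equation (5) gives

$$\vartheta\le|\omega'|+\frac{\ell''}2+\frac{\omega^2-W}{2\omega\ell}.$$

Now $\ell'$ is monotone with values in $[-1,2]$, and $k^2\ell^2$ has total variation at most $2$ in this region. The integrals of the first two terms are therefore bounded in terms of $b$ alone.

The last term vanishes when $W\ge1/4$, in particular when $\ell'\le1/2$. Otherwise it is at most $\omega/\ell$. In that case $\omega\le m\ell'$, because $m\ell'\ge1/2$ and

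$$-W\le b(\ell'-1)+\frac{\ell'^2}{4}\le m^2\ell'^2.$$

The integral of the last term is thus at most $m\ln(1/k)$.

Consequently $|\beta_k|\le C(b)\,k^{-m}$ with $m<2$, and the integral in (18) is uniformly bounded. The two cases together show that $\rho_\chi/\rho_g$ is bounded for each $\xi\in(1/6,8/3)$.

### C. Couplings below the conformal value

Let $0<\lambda\le1$. Put $\sigma=\sqrt\lambda$, $c=\sqrt{\lambda(1-\lambda)}$ and, as before, $m=\frac12\sqrt{1-\lambda}$. A slow transition can now make the long-wave energy arbitrarily large, so it must be compared with (16).

Where $\sigma h<k$, Eq. (7) gives $\vartheta\le\sigma k|h'|/[2(k^2-\lambda h^2)]$. For $k>\sigma$ this yields $R_k\le\operatorname{artanh}(\sigma/k)$, that is, $|\beta_k|^2\le\lambda/(k^2-\lambda)$. With $K=2\sigma$, the supremum in (18) is at most $2\sigma/3$.

For $k<2\sigma$ we use that frame only where $k\ell\ge2\sigma$. In the remaining interval we take $p=\lambda h$ and $\Omega=\max(k,ch)$. Each outer interval contributes at most $\frac12\operatorname{artanh}\frac12=\frac14\ln3$. Each change of frame has $2\cosh2j\le4/\sqrt3$, so $j\le\frac14\ln3$. In the inner interval,

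$$\vartheta\le\sigma h\quad\text{where }\Omega=k,\qquad\vartheta\le h\sqrt{\lambda(1-\ell')+\ell'^2/4}\quad\text{where }\Omega=ch.$$

Let $\mathcal N(x)$ be the number of e-folds during which $\ell\le e^x$. For $x>0$, let $\epsilon_1<1<\epsilon_2$ be the values of $\epsilon$ at the two times when $\ell=e^x$. Then

$$s(x)\equiv\frac{d\mathcal N}{dx}=A+B,\qquad A=\frac1{1-\epsilon_1}+\frac12\ge\frac32,\qquad B=\frac1{\epsilon_2-1}-\frac12\ge0.$$

By admissibility, $s$ is non-increasing.

Where $\Omega=ch$, the two branches together contribute at most $\sqrt{m^2+\lambda A^2}+\sqrt{m^2+\lambda B^2}$ per unit of $x$. By convexity this does not exceed

$$\Phi(s)=m+\sqrt{m^2+\lambda s^2}.$$

Where $\Omega=k$ they contribute at most $\sigma s\le\Phi(s)$. Hence

$$R_k\le\ln3+\Gamma(x),\qquad\Gamma(x)=\sigma\mathcal N(0)+\int_0^x\Phi(s)\,dx',\qquad x=\ln\frac{2\sigma}k.\tag{21}$$

Since $|\beta_k|\le e^{R_k}/2$,

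$$\int_0^{2\sigma}k^3|\beta_k|^2dk\le36\lambda^2\int_0^\infty e^{2\Gamma(x)-4x}dx.\tag{22}$$

**a) $0<\lambda\le3/4$.** This is the range of $\lambda<1$ in which $\Phi(2)\le2$. Indeed, that inequality is equivalent to $m\le4m^2$.

For $s\ge2$ we then have $\Phi(s)-2\le\sigma(s-2)$, because $\Phi'\le\sigma$. The Cauchy–Schwarz inequality gives $\Phi(3/2)=m+\sqrt{9/4-8m^2}<8/5$. By convexity, $\Phi(s)-2\le-\frac45(2-s)$ for $3/2\le s\le2$. Define

$$\mathcal N_+(x)=\mathcal N(0)+\int_0^x(s-2)_+dx',\qquad\mathcal N_-(x)=\int_0^x(2-s)_+dx'.$$

Then $\mathcal N=2x+\mathcal N_+-\mathcal N_-$ and $\Gamma-2x\le\sigma\mathcal N_+-\frac45\mathcal N_-$.

We compare with the graviton of momentum $k=(1-\sigma)e^{-x}$. Using $d\mathcal N\le2\,dx'+d\mathcal N_+$,

$$D_k\ge\int_{\ell\le e^x}(1-k\ell)\,dN\ge\mathcal N-(1-\sigma)(2+\mathcal N_+)\ge2x+\sigma\mathcal N_+-\mathcal N_--2.$$

Inserting this in (16) gives

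$$\int_0^\infty e^{2\sigma\mathcal N_+-2\mathcal N_-}dx\le\frac{20e^4}{(1-\sigma)^4}E(1).$$

It remains to handle the factor $4/5$. Let $x_0=\inf\{x>0:s(x)\le2\}$. Before $x_0$, $\mathcal N_-$ vanishes. After $x_0$, $\mathcal N_+$ is constant and $\mathcal N_-$ is convex, so $\frac45\mathcal N_-(x_0+t)\ge\mathcal N_-(x_0+\frac45t)$. A change of variable gives

$$\int_0^\infty e^{2\Gamma-4x}dx\le\frac54\int_0^\infty e^{2\sigma\mathcal N_+-2\mathcal N_-}dx.$$

With (18) and (22), this shows that $\rho_\chi/\rho_g$ is bounded for $1/24\le\xi<1/6$.

**b) $0<\lambda\le1/16$.** Here a much smaller constant is available. For $k=te^{-x}$ with $0<t<1$, the bound $s\ge3/2$ gives

$$D_k\ge(1-t)\big(\mathcal N(x)-\tfrac32\big)-\tfrac32\ln t.$$

Inserting this in (16) and applying Jensen's inequality to the integral over $t$, we get $e^{\mathcal N(x)}\le90\,E(1)\,e^{4x}$.

Since $\Phi'\le\sigma$, we also have $\Gamma\le\sigma\mathcal N+[\Phi(\frac32)-\frac32\sigma]x$. Therefore

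$$e^{2\Gamma}\le\big(90E(1)\big)^{2\sigma}e^{(\sqrt{1-\lambda}+\sqrt{1+8\lambda}+5\sigma)x}\le11.7\,E(1)\,e^{3.475x},$$

where we used $\sigma\le1/4$ and (15). The right side of (22) is then below $803\lambda^2E(1)$, and (18) gives

$$\boxed{\rho_\chi\le410\,(1-6\xi)^2\rho_g\qquad\text{for }\ \tfrac5{32}\le\xi\le\tfrac16.}\tag{23}$$

### D. Other couplings

The ratio $\rho_\chi/\rho_g$ equals $1/2$ for $\xi=0$ and vanishes for $\xi=1/6$. We now show that it is unbounded for every coupling not yet treated.

Take a smooth admissible history with $\epsilon=\epsilon_0<1/3$ in the past and $\epsilon=3$ in the future. Put $s_0=\frac12+\frac1{1-\epsilon_0}<2$.

Its graviton energy is finite. At small $k$, Eq. (21) with $\lambda=1$ gives $|\beta_k|\le Ck^{-s_0}$. At large $k$, the frame $\Omega=\sqrt{k^2-U}$, $p=-\Omega'/(2\Omega)$ gives $|\beta_k|\le Ck^{-3}$.

For the scalar, the normalized in and out modes are given by Hankel functions of orders $\nu$ and $m$, where

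$$m^2=\frac{1-\lambda}{4},\qquad\nu^2=m^2+\lambda s_0^2.$$

The modulus of their Wronskian is $|\beta_k|$. In the cases below both orders are non-zero. As $k\to0$ at a fixed time, two behaviors are possible:

- If the order is real, the mode is a non-zero multiple of $k^{-\nu}(f_-+o(1))$ or of $k^{-m}(f_++o(1))$. Here $f_\mp$ are the real solutions at $k=0$ that behave as $|\tau|^{1/2-\nu}$ in the past and as $\tau^{1/2-m}$ in the future, respectively.
- If the order is imaginary, the mode and its derivative stay bounded. Since the mode is normalized, its Wronskian with any fixed non-zero real Cauchy data stays away from zero.

Both orders will be real only for $3/4<\lambda<1$, and then $f_-$ and $f_+$ are independent. Indeed, any real solution at $k=0$ satisfies

$$[f(f'-\lambda hf)]'=(f'-\lambda hf)^2+c^2h^2f^2,$$

and for $f=f_-\propto f_+$ the bracket would vanish at both ends, which is impossible. In all the cases below, therefore,

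$$|\beta_k|\asymp k^{-\operatorname{Re}(\nu+m)}\qquad(k\to0),\tag{24}$$

and $E(\lambda)=\infty$ as soon as $\operatorname{Re}(\nu+m)\ge2$. This happens in three situations:

1. For $\xi\ge8/3$, take $\epsilon_0=0$. Then $\nu$ is imaginary and $m\ge2$. This is the known infrared instability during kination [7, 8].
2. For $0<\xi<1/24$, we have $\nu+m=\Phi(s_0)$ and $\Phi(2)>2$. It suffices to take $\epsilon_0$ close to $1/3$.
3. For $\xi<0$, $m$ is imaginary and $\nu^2=\frac14+\lambda(s_0^2-\frac14)$. This exceeds $4$ for $\epsilon_0$ close to $1/3$.

In the last two situations the power-law stage need not be eternal. Let $\epsilon$ rise from $0$ to $\epsilon_0$ with a fixed smooth profile lasting one e-fold, at a time $\tau_n\to-\infty$. This can only lower $s(x)$, and the large-$k$ estimate is uniform, so $E(1)$ stays bounded. Meanwhile $U$ converges in $L^1$, so each $\beta_k$ converges. By Fatou's lemma, $E(\lambda)\to\infty$. All these histories are generated by non-negative potentials, $V=(3-\epsilon)H^2M_{pl}^2$.

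In conclusion, taking the supremum over all admissible histories with finite graviton energy,

$$\boxed{\sup\frac{\rho_\chi}{\rho_g}<\infty\quad\Longleftrightarrow\quad\xi=0\ \ \text{ or }\ \ \frac1{24}\le\xi<\frac83.}\tag{25}$$

**Remark.** The value $1/24$ has a simple origin. Inflation with $\epsilon=1/3$ followed by kination gives the gravitons a flat spectrum. On that background, the spectrum of a scalar with $0<\xi<1/6$ is red precisely when $\xi<1/24$.

## IV. Reheating constraints

### A. Gravitational reheating

Suppose that a plasma with energy density $\rho_r$ and $g_R\le106.75$ degrees of freedom ends kination, and that its entropy is conserved afterwards. The gravitons then contribute

$$\Delta N_{eff}=\frac{43}7\Big(\frac{10.75}{g_R}\Big)^{1/3}\frac{\rho_g}{\rho_r}\ge2.85\,\frac{\rho_g}{\rho_r},\tag{26}$$

with the ratio evaluated at reheating. The Planck limit $\Delta N_{eff}<0.284$ at 95% C.L. [17] requires $\rho_g<0.1\rho_r$.

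If the plasma comes from one massless field with $5/32\le\xi\le1/3$, then (20) and (23) give $\rho_\chi\le4\rho_g$. Hence $\Delta N_{eff}>0.7$ for every admissible history.

In the low-temperature window of [4], $|\xi-1/6|\le10^{-5}$, the gravitons carry more than $6\times10^5$ times the energy of the scalar. More than $6\times10^6$ such fields would be needed, whichever admissible history is chosen.

### B. The number of e-folds

Equation (14) can be applied to the actual history, with the radiation era continued indefinitely. Only the modes inside the horizon at nucleosynthesis, $k>k_1$, should be counted. By (8), discarding the others lowers $I_2(1)$ by at most $\frac\pi2k_1^2\int h\,dN$, which is negligible for $k_1\ll k_e$.

The limit on $\Delta N_{eff}$ means that today $\rho_g<0.0425\,T_0^4$. Then (14) gives $k_e/a_0<0.9\,T_0$. For the pivot scale $0.02\ \mathrm{Mpc}^{-1}$ used in [4],

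$$N<62.7+\ln\frac{H_*}{H_{end}}.\tag{27}$$

This is close to the estimate of [6], but it assumes neither a constant $H$ nor a constant equation of state. It also allows intermediate matter eras and entropy production.

### C. Exponential SUSY Inflation (ESI) and Power Law Inflation (PLI)

We now allow any origin for the plasma, under the assumptions of Section IV A. Let $V$ be log-concave and vanish beyond $\varphi_E$. Define $\varphi_1$ by $\gamma(\varphi_1)=\sqrt2$, and put $\delta=(\varphi_E-\varphi_1)/M_{pl}$.

Let $\mathcal C$ be the constant value of $a^3H$ during kination. At reheating $\rho_r=3M_{pl}^2\mathcal C^2/a^6$. Combining this with (14) and $\rho_g<0.1\rho_r$,

$$\rho_r^{1/4}>\frac{0.667^{3/4}\,k_e^3}{\sqrt3\,M_{pl}\,\mathcal C}.$$

Since $\sqrt{2\epsilon}\le\gamma$, inflation ends between $\varphi_1$ and $\varphi_E$. Before and after it ends we have, respectively,

$$M_{pl}\left|\frac{d\ln H^2}{d\varphi}\right|=\sqrt{2\epsilon}\le\sqrt2,\qquad M_{pl}\frac{d\ln(a^3H)}{d\varphi}=\frac{3-\epsilon}{\sqrt{2\epsilon}}\le\sqrt2.$$

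Hence $k_e^3/\mathcal C\ge e^{-\sqrt2\delta}\,V(\varphi_1)/(3M_{pl}^2)$. With $\rho_r=\pi^2g_RT_R^4/30$,

$$T_R>0.058\,e^{-\sqrt2\delta}\,\frac{V(\varphi_1)}{M_{pl}^3}.\tag{28}$$

To evaluate this we use the slow-roll normalization of [4], with $\mathcal P\simeq2\times10^{-9}$ and $n_s\le0.974$.

For ESI, $V=V_0(1-e^{\varphi/M_{pl}})$. We have $\delta=0.535$, $V(\varphi_1)=0.414\,V_0$ and $V_0\gtrsim4\times10^{-11}M_{pl}^4$. Then (28) gives $T_R\gtrsim10^6$ GeV, six orders of magnitude above the MeV–GeV regime. Moreover $\ln(H_*/H_{end})\le0.82$, so (27) reduces the range $63\le N\le73$ to $N<63.6$.

For the quadratic PLI potential, $\delta=\sqrt2$ and $V(\varphi_1)\gtrsim2\times10^{-11}M_{pl}^4$. Thus $T_R\gtrsim3\times10^5$ GeV. This is incompatible with the upper limit of $10^4$ GeV found for this model in [4].

## V. Conclusions

We have replaced the study of individual potentials by inequalities valid for a whole class of histories. The results are the following.

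1. The ratio $\rho_\chi/\rho_g$ is bounded over admissible histories exactly for $\xi=0$ and $1/24\le\xi<8/3$. In particular, the obstruction of [5] is not independent of the background: a single field with an arbitrarily small non-zero coupling can dominate the gravitons.
2. For $5/32\le\xi\le1/3$, no admissible history allows reheating by one free massless field. This range contains the low-temperature window of [4].
3. The graviton energy obeys the lower bound (14), which implies the limits (27) and (28) on $N$ and $T_R$.

Some questions remain open. Outside $5/32\le\xi\le1/3$ we have proved that the bound in $1/24\le\xi<8/3$ is finite, but not that it is small enough to exclude a single field. The histories of Section III D establish sharpness and have not been fitted to observations. Self-interactions and backreaction are not included. Finally, heavy particles that dominate the universe before decaying dilute the gravitons [18]. They are not subject to (26) or (28), and remain a possible route to low temperatures.

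## Appendix: Small negative couplings

The appendix of [4] proposes that $\xi=-0.012$ solves the graviton problem through a factor that grows exponentially with the total duration of inflation. That factor comes from matching de Sitter space directly to a radiation era.

For modes that re-enter the horizon during kination, one must use (24) with $\epsilon_0=0$ instead. For $\xi<0$ the exponent is $\nu=\sqrt{9/4-12\xi}$, and the energy converges in the infrared whenever $\xi>-7/48$. At $\xi=-0.012$ the integrand behaves as $k^{-0.09}$, so these modes receive no such enhancement.

The idea survives in another form. By Section III D, any negative coupling can dominate the gravitons if inflation includes a sufficiently long stage with $\epsilon$ close to $1/3$ and kination lasts long enough.
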